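\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Asymptotic Optimality of Load Balancing Schemes\\ on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ unit-rate exponential servers located at the vertices of a graph $G_N$. Tasks arrive at each vertex as a Poisson process of rate $\lambda$ and join the shortest queue among that vertex and its neighbors, with ties broken uniformly at random. We determine exactly which graph sequences perform as well as the complete graph: the stationary mean waiting time vanishes for every $\lambda<1$ if and only if a uniformly random matching of $G_N$ leaves $o(N)$ vertices uncovered. The same criterion governs the waiting probability of every scheme that uses a random idle server whenever one is available. For general bipartite compatibility constraints we identify the critical load for vanishing waiting probability, and for regular graphs we show that the Erlang delay formula is a sharp upper bound. The proofs compare each scheme with a truncated system and with a system of independent servers, and account for the difference in terms of overflow events.
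\end{abstract}

\section{Introduction}

This paper gives a necessary and sufficient condition on a network topology for load balancing to eliminate waiting in the many-server limit.

When every task may be sent to every server, the situation is well understood. Under the Join-the-Shortest-Queue (JSQ) policy, the waiting time tends to zero as the number of servers $N$ grows, at any fixed load $\lambda<1$. The much cheaper Join-the-Idle-Queue (JIQ) policy also has vanishing waiting probability \cite{Lu,Stolyar}. Mukherjee, Borst, van Leeuwaarden and Whiting \cite{MBLW} showed that these two policies, and a family between them, agree even on diffusion scale. They couple each policy with a version whose buffers are truncated, and bound the difference by the number of overflow events. We refer to \cite{survey} for a survey.

In practice, data locality or physical distance confines a task to a small subset of the servers, as described by a graph. The servers are then no longer exchangeable, and the occupancy process is not Markovian. The central question in this setting is which graphs retain the performance of the fully flexible system \cite{MBL,RMspatial}.

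Mukherjee, Borst and van Leeuwaarden \cite{MBL} raised this question for JSQ. They proved that the fluid limit is that of the complete graph if every vertex set of linear size dominates all but $o(N)$ vertices. They also showed that optimality fails when a positive fraction of the degrees is bounded, and that it may fail even when all degrees are of order $N$. Weng, Zhou and Srikant \cite{WZS} obtained vanishing stationary waiting times for JSQ and JIQ on bipartite graphs, with finite buffers and heterogeneous speeds, under a similar well-connectedness condition. Both conditions demand strong expansion and exclude spatial graphs. For the policy that samples a fixed number of neighbors, mean-field limits were derived in \cite{BMW,RMstrict}, and Rutten and Mukherjee \cite{RMspatial} removed the expansion requirement for nearly regular graphs. That policy, however, has a positive limiting delay. As far as we know, no necessary and sufficient condition was available for JSQ or JIQ, and the case of arbitrary regular graphs with diverging degree had not been settled.

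We answer the question for all graph sequences, both in steady state and for the fluid limit from an empty start. The answer is combinatorial: JSQ is asymptotically optimal precisely when a uniformly random matching of the graph is almost perfect. In particular, nearly regular graphs are optimal as soon as their degrees diverge, however slowly and however poor their expansion. On the other hand, adding edges to an optimal graph can destroy optimality, so no monotone condition, such as expansion or a Hall-type condition, can be equivalent to it.

Our starting point is the idea of \cite{MBLW} that one need not analyze what a scheme does with the tasks that overflow, because it suffices to order the scheme against a truncated system and count those tasks. As in \cite{MBLW}, this makes the conclusions universal over a large class of schemes.

Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:coupling} contains the comparison arguments. These are turned into bounds on the waiting probability in Section~\ref{sec:bounds} and into the matching criterion in Section~\ref{sec:fluid}. Section~\ref{sec:conclusion} concludes.

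\section{Model description}\label{sec:model}

There are $N$ servers and finitely many task types. Tasks of type $i$ arrive as a Poisson process of rate $\lambda_i=\lambda w_i$, where $w_i>0$ and $\sum_iw_i=N$. They are compatible with a non-empty set $S_i$ of servers, and we write $i\sim j$ when $j\in S_i$. Service times are exponential with unit mean, and all arrival processes and service times are independent. Each server processes one task at a time, without preemption. Systems start empty unless stated otherwise.

In the \emph{graph model} of \cite{MBL}, both the types and the servers are the vertices of a simple graph $G$. All weights equal one, and $S_v$ consists of $v$ and its neighbors.

A scheme $\Pi$ is called \emph{idle-first} if every task that finds an idle compatible server enters service at once, at such a server chosen uniformly at random. Any other arrival is an \emph{overflow} event. An overflow task may be discarded, or \emph{held} and started later at a free server, according to an arbitrary non-anticipating rule. Examples are JSQ with uniformly random tie-breaking, JIQ, and schemes with shared queues, with finite or infinite buffers. By JSQ we mean the version with infinite first-come first-served buffers. The \emph{truncated scheme} $\Pi_0$ discards every overflow task.

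Let $L^\Pi(t)$ be the number of overflow events up to time $t$. We refer to
\[
\omega^\Pi(t)=\frac{\E L^\Pi(t)}{\lambda Nt}
\]
as the waiting probability on $[0,t]$. Under JSQ, let $Q_k(t)$ be the number of servers with at least $k$ tasks.

A matching of $G$ is a set of pairwise disjoint edges. Choose one uniformly from all matchings of $G$, of all sizes, and let $u(G)$ be the expected fraction of vertices that it leaves uncovered. Our main result is the following.

\begin{theorem}\label{th:main}
Let $G_N$ be any sequence of simple graphs, where $G_N$ has $N$ vertices. In the graph model the following statements are equivalent as $N\to\infty$.
\begin{enumerate}
\item[(a)] $u(G_N)\to0$.
\item[(b)] For every $\lambda\in(0,1)$, the stationary mean waiting time under JSQ tends to zero.
\item[(c)] For every $\lambda\in(0,1)$, JSQ has the fluid limit of the complete graph: for all $T<\infty$,
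\[
\sup_{t\le T}\Big(\big|Q_1(t)/N-\lambda(1-e^{-t})\big|+Q_2(t)/N\Big)\to0\quad\text{in probability}.
\]
\item[(d)] For every $\lambda\in(0,1)$, $\ \sup_\Pi\sup_{t>0}\omega^\Pi(t)\to0$.
\item[(e)] For every $\lambda\in(0,1)$, $\ \inf_\Pi\liminf_{t\to\infty}\omega^\Pi(t)\to0$.
\end{enumerate}
In (d) and (e), $\Pi$ ranges over all idle-first schemes.
\end{theorem}

The equivalence of (d) and (e) is a universality property: if some idle-first scheme is optimal on a graph sequence, then all of them are.

Theorem~\ref{th:main} rests on bounds that hold for every finite system with arbitrary compatibility sets. Consider the equations
\begin{equation}\label{eq:fp}
p_j=\Big(1+\sum_{i:\,i\sim j}\frac{\lambda w_i}{1+P_i}\Big)^{-1},\qquad P_i=\sum_{j\in S_i}p_j .
\end{equation}
They have a unique solution in $[0,1]^N$, which can be found by iteration (Lemma~\ref{lem:fp}). One may think of $p_j$ as a proxy for the probability that server $j$ is idle, and of $P_i=P_i(\lambda)$ as a proxy for the number of idle servers seen by type $i$. Define
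\[
\eps(\lambda)=\frac1N\sum_i\frac{w_i}{1+P_i(\lambda)} .
\]

\begin{theorem}\label{th:bounds}
The following hold for every system, every idle-first scheme $\Pi$ at load $\lambda\in(0,1)$, and every $t>0$.
\begin{enumerate}
\item[(i)] If $\lambda<\lambda'\le1$ and $\delta=1-\lambda/\lambda'$, then
\[
\omega^\Pi(t)\le\frac{4}{\delta N}\sum_iw_i\,e^{-\delta^2P_i(\lambda')/8}\le\frac{32\,\eps(\lambda')}{\delta^3}.
\]
\item[(ii)] If $\eps(\lambda)\ge\eta>0$, then $\omega^\Pi(t)\ge b-1/(\lambda t)$, where $b>0$ depends only on $\lambda$ and $\eta$.
\end{enumerate}
\end{theorem}

Every sequence of systems therefore has a critical load
\[
\lambda^*=\sup\{\lambda\in(0,1]:\eps_N(\lambda)\to0\},\qquad\sup\emptyset=0 .
\]
For $\lambda<\lambda^*$ the long-run waiting probability vanishes under every idle-first scheme, and for $\lambda^*<\lambda<1$ it vanishes under none.

For regular systems we can identify the worst case exactly. Let $C(D,\rho)$ be the Erlang delay probability of an M/M/$D$ queue with arrival rate $\rho D$ and unit service rates.

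\begin{theorem}\label{th:erlang}
Suppose that $|S_i|=D$ for all $i$ and $\sum_{i:\,i\sim j}\lambda_i\le\rho D$ for all $j$, where $\rho<1$. Then for every idle-first scheme and every $t>0$,
\[
\omega^\Pi(t)\le C(D,\rho)\le(\rho e^{1-\rho})^D .
\]
On any $d$-regular graph, the stationary mean waiting time under JSQ at load $\lambda<1$ is at most $C(d+1,\lambda)/(1-\lambda)$.
\end{theorem}

The bound $C(D,\rho)$ is attained as $t\to\infty$ by disjoint pools of $D$ servers, each with a shared queue.

\begin{remark}
The sufficient condition of \cite{MBL} allows arbitrary initial states and arbitrary tie-breaking. Spatial graphs cannot follow the complete graph from a state in which all long queues lie in one region \cite{RMspatial}. This is why Theorem~\ref{th:main} concerns the stationary regime and the empty start. Random tie-breaking is the convention of \cite{RMspatial,WZS}.
\end{remark}

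\section{Coupling and stochastic ordering}\label{sec:coupling}

Throughout this section the system is fixed. We first record the order properties of \eqref{eq:fp}, and then construct two couplings.

\subsection{Fixed point and deterministic ordering}

It is useful to allow arbitrary rates $\lambda_i\ge0$ and an extra parameter $s\ge1$. For $p\in[0,1]^N$ put
\begin{equation}\label{eq:map}
P_i=\sum_{j\in S_i}p_j,\qquad\kappa_i=\frac{\lambda_i}{s+P_i},\qquad K_j=\sum_{i:\,i\sim j}\kappa_i,\qquad\Gamma(p)_j=\frac1{1+K_j}.
\end{equation}
We call $p$ a \emph{subsolution} if $p\le\Gamma(p)$ component-wise.

\begin{lemma}\label{lem:fp}
The map $\Gamma$ has a unique fixed point, and it dominates every subsolution. The quantity $\ell_s=\sum_i\lambda_is/(s+P_i)$, evaluated at the fixed point, is non-decreasing in $s$. If the rates $\lambda_i$ are increased, then $\ell_s$ grows by at most the total increase.
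\end{lemma}

\begin{proof}
The map $\Gamma$ is continuous and order-preserving. Its iterates from any subsolution, for instance $0$, therefore increase to a fixed point. Fixed points have positive components. For $\theta\in(0,1)$,
\[
\Gamma(\theta p)_j\ge\frac1{1+K_j/\theta}>\theta\,\Gamma(p)_j .
\]
If $p,p'$ were fixed points with $\theta=\min_jp'_j/p_j<1$, we would get $p'_j\ge\Gamma(\theta p)_j>\theta p_j$ for all $j$, a contradiction. So the fixed point is unique.

Raising $s$ or lowering the rates increases $\Gamma$. The old fixed point then becomes a subsolution, so the fixed point increases. The remaining claims follow from
\[
\ell_s=\sum_i(\lambda_i-\kappa_iP_i)=\sum_i\lambda_i-\sum_jK_jp_j=\sum_i\lambda_i-N+\sum_jp_j.\qedhere
\]
\end{proof}

For the rates $\lambda_i=\lambda w_i$ we have $\ell_1=\lambda N\eps(\lambda)$. In particular,
\begin{equation}\label{eq:lip}
\eps(1)\le\eps(\lambda)+1-\lambda\qquad(0<\lambda\le1).
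\end{equation}

\subsection{The coupling constructions}

Let $X_j=1$ if server $j$ is idle and $X_j=0$ otherwise, and put $I_i=\sum_{j\in S_i}X_j$. Then
\begin{equation}\label{eq:L}
\E L^\Pi(t)=\int_0^t\sum_i\lambda_i\,\PP(I_i(v)=0)\,dv .
\end{equation}
In both couplings each server has a unit-rate Poisson clock, shared by the coupled systems, whose rings complete the task in service, if any. When a server completes a task and immediately starts a held one, we count two successive steps. Thus a ring always leaves the server idle, and the start of a held task is always a separate step.

The idle set under $\Pi_0$ is a finite Markov chain. It has a unique stationary law, because the empty system can be reached from every state. Let $B_0=N^{-1}\sum_iw_i\PP(I_i=0)$ be its stationary loss probability.

\begin{proposition}\label{prop:order}
\begin{enumerate}
\item[(i)] Every idle-first scheme satisfies $\E L^\Pi(t)\ge B_0\lambda Nt-N$.
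\item[(ii)] Under the stationary law of $\Pi_0$, for any sets of servers $U_1,\dots,U_n$,
\[
\PP(\text{all servers in }U_1\cup\dots\cup U_n\text{ are busy})\ge\prod_{k=1}^n\PP(\text{all servers in }U_k\text{ are busy}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Run $\Pi$ and $\Pi_0$ with the same arrivals and clocks. At an arrival of type $i$, draw one uniformly random ordering of $S_i$, and let each system use its first idle server in that ordering.

We claim that if the idle set of $\Pi$ is contained in that of $\Pi_0$, then it remains so. Rings and starts of held tasks clearly preserve the inclusion. Suppose that at an arrival $\Pi_0$ uses server $j$. All servers preceding $j$ are busy under $\Pi_0$, and hence under $\Pi$. So under $\Pi$ either $j$ is already busy or it receives the task. This proves the claim. It follows that every overflow event of $\Pi_0$ is also one of $\Pi$.

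(i) With both systems initially empty, we obtain $L^\Pi(t)\ge L^{\Pi_0}(t)$. Next apply the claim to a stationary copy of $\Pi_0$ and an initially empty copy. The difference between their numbers of idle servers starts at no more than $N$, stays non-negative and never increases. It falls by one whenever only the stationary copy loses a task. So the stationary copy loses at most $N$ more tasks than the other, and its expected number of losses is $B_0\lambda Nt$.

(ii) Harris \cite{Harris} proved the following. Suppose that a continuous-time Markov chain on a finite partially ordered set is monotone and jumps only between comparable states. If increasing functions are non-negatively correlated under its initial law, then they are so at all times. The busy set under $\Pi_0$ is monotone by the claim, and changes by one server at a time. Start it in a deterministic state and let $t\to\infty$. The events in (ii) and their intersections are increasing, so the inequality follows by induction on $n$.
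\end{proof}

The second coupling involves a \emph{reference system} of independent servers. Fix numbers $\kappa_i>0$ and put $K_j=\sum_{i:\,i\sim j}\kappa_i$. In the reference system, type $i$ fills each idle compatible server at the constant rate $\kappa_i$, whereas in the real system it does so at rate $\lambda_i/I_i$. Let $Y_j$ indicate that $j$ is idle in the reference system, and put $J_i=\sum_{j\in S_i}Y_j$. We start this system in equilibrium, so at each time the $Y_j$ are independent Bernoulli variables with means $1/(1+K_j)$.

To couple the two systems, attach to each pair $i\sim j$ an independent unit-rate Poisson process on $[0,\infty)^2$. At a point $(t,y)$ of this process:
\begin{itemize}
\item if $X_j=1$ and $y<\lambda_i/I_i$, a task of type $i$ arrives in the real system and occupies $j$;
\item if $y<\kappa_i$, then $Y_j$ is set to $0$.
\end{itemize}
A further Poisson process of rate $\lambda_i$ generates overflow tasks of type $i$ while $I_i=0$. Arrivals of type $i$ then have total intensity $\lambda_i$ at all times, and choose uniformly among the idle compatible servers. The scheme bases its decisions on the history of the real system only. Both systems therefore have the correct laws.

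The idea of the next result is simple. A server can become busy in the real system alone only because some type sees too few idle servers there. That type creates such discrepancies at rate at most $\lambda_i$, even if every overflow task is counted as one. If it sees enough idle servers in the reference system, it removes discrepancies faster than it creates them. Since their number is never negative, this cannot happen often.

\begin{proposition}\label{prop:ref}
\begin{enumerate}
\item[(i)] For every idle-first scheme and every $t>0$,
\[
\int_0^t\sum_i\E\big[(\lambda_i-\kappa_iJ_i(v))\,\ind{\kappa_iI_i(v)<\lambda_i}\big]\,dv\ge0 .
\]
\item[(ii)] There is a coupling of the stationary law of $\Pi_0$ with that of the reference system under which
\[
\sum_i\E\big[(\kappa_iJ_i-\lambda_i)\,\ind{\kappa_iI_i\ge\lambda_i}\big]\ge0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O_i=\sum_{j\in S_i}X_jY_j$, so that $O_i\le\min(I_i,J_i)$.

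(i) Let $\Delta=\sum_jY_j(1-X_j)+H$, where $H$ is the number of held tasks. Then $\Delta(0)=0$ and $\Delta\ge0$. Rings and discards do not increase $\Delta$. Neither does the start of a held task, which raises the sum by at most one and lowers $H$ by one. We bound the contribution of type $i$ to the drift of $\Delta$.

If $I_i=0$, overflow events raise $\Delta$ at rate at most $\lambda_i$, and the reference system lowers it at rate $\kappa_iJ_i$. The contribution is at most $\lambda_i-\kappa_iJ_i$.

If $I_i>0$, the contribution is
\[
O_i\,(\lambda_i/I_i-\kappa_i)^+-\kappa_i(J_i-O_i).
\]
When $\kappa_iI_i\ge\lambda_i$ this is non-positive. Otherwise it equals $\lambda_iO_i/I_i-\kappa_iJ_i\le\lambda_i-\kappa_iJ_i$.

All rates are bounded, so $\E\Delta(t)$ is at most the integral in (i). Since $\E\Delta(t)\ge0$, the assertion follows.

(ii) Under $\Pi_0$ the pair $(X,Y)$ is a finite Markov chain. Take any of its stationary laws. The marginals are the unique stationary laws of $X$ and $Y$. Let $\Delta'=\sum_jX_j(1-Y_j)$. Rings do not increase $\Delta'$. Type $i$ contributes nothing to its drift if $I_i=0$, and otherwise contributes
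\[
O_i\,(\kappa_i-\lambda_i/I_i)^+-(I_i-O_i)\lambda_i/I_i .
\]
When $\kappa_iI_i<\lambda_i$ this is non-positive. Otherwise it equals $\kappa_iO_i-\lambda_i\le\kappa_iJ_i-\lambda_i$. The stationary mean drift is zero, which gives (ii).
\end{proof}

\subsection{Discussion}

Three ingredients above come from \cite{MBLW}: the common random ordering at each arrival, the comparison with a truncated scheme, and the use of overflow events to pay for the difference between two systems. In \cite{MBLW} servers are paired by the rank of their queue length, which requires exchangeability. The rank-based argument was carried over to graphs in \cite{MBL} by comparing with the complete graph, and this is where expansion is needed. Here each server is paired with itself, and the system used for comparison is tailored to the graph through the rates $\kappa_i$.

The second construction is an instance of the basic coupling for interacting particle systems \cite{Liggett}. Monotone couplings by server label were also used in \cite{RMspatial}, to bound mixing times. The equations \eqref{eq:fp} resemble the reduced-load approximations for loss networks \cite{Kelly}. We do not claim that they are accurate when the $P_i$ stay bounded, only that they decide correctly whether waiting vanishes.

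\section{Bounds on the waiting probability}\label{sec:bounds}

We now choose the $\kappa_i$ from the fixed point of \eqref{eq:map}. Then $\E Y_j=p_j$, so $J_i$ is a sum of independent Bernoulli variables with mean $P_i$ and variance at most $P_i$.

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
(i) Use the fixed point with $s=1$ and load $\lambda'$, so that $\kappa_i=\lambda'w_i/(1+P_i)$. Put $\theta=\delta/2$ and $E_i=\{J_i<(1-\theta)(1+P_i)\}$. Since $\lambda=(1-2\theta)\lambda'$, we have $\lambda_i-\kappa_iJ_i\le-\theta\lambda'w_i$ outside $E_i$. Checking separately on $E_i$ and on its complement gives
\[
(\lambda_i-\kappa_iJ_i)\,\ind{\kappa_iI_i<\lambda_i}\le\lambda'w_i\big(\mathbf 1_{E_i}-\theta\,\ind{I_i=0}\big).
\]
Proposition~\ref{prop:ref}(i) and \eqref{eq:L} yield
\[
\omega^\Pi(t)\le\frac1{\theta N}\sum_iw_i\,\PP(E_i).
\]
Now $\E e^{-\theta J_i}\le e^{-(1-e^{-\theta})P_i}\le e^{-(\theta-\theta^2/2)P_i}$. By Markov's inequality,
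\[
\PP(E_i)\le e^{\theta(1-\theta)-\theta^2P_i/2}\le2e^{-\delta^2P_i/8}.
\]
This is the first bound. The second follows from $e^{\delta^2P_i/8}\ge(\delta^2/8)(1+P_i)$.

(ii) We work under the stationary law of $\Pi_0$. Use the fixed point with load $\lambda$ and $s=\eta^{-2}\ge1$, so that $\kappa_i=\lambda_i/(s+P_i)$. Proposition~\ref{prop:ref}(ii) gives
\[
\sum_i\frac{\lambda_is}{s+P_i}\,\PP(I_i\ge s+P_i)
\le\sum_i\lambda_i\frac{\E|J_i-P_i|}{s+P_i}
\le\sum_i\lambda_i\frac{\sqrt{P_i}}{s+P_i}
\le\frac{\lambda N}{2\sqrt s}=\frac{\eta\lambda N}2 .
\]
By Lemma~\ref{lem:fp}, $\ell_s\ge\ell_1\ge\eta\lambda N$. Subtracting and dividing by $\lambda$, we find
\[
\sum_i\frac{w_is}{s+P_i}\,\PP(I_i<s+P_i)\ge\frac{\eta N}2 .
\]
Put $r=4s/\eta$. The types with $s+P_i>r$ contribute at most $\eta N/4$ to this sum. Hence
\[
\sum_iw_i\,\PP(I_i\le r)\ge\eta N/4 .
\]
So a positive fraction of the tasks sees only boundedly many idle servers. The next lemma, proved below, shows that a positive fraction then sees none.

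\begin{lemma}\label{lem:few}
Let $r\ge1$ and $c,\lambda\in(0,1)$. If $\sum_iw_i\PP(I_i\le r)\ge2cN$ under the stationary law of $\Pi_0$, then
\[
B_0\ge\Big(\frac c2\Big)^{4r+2}\Big(\frac{\lambda c^2}{4r}\Big)^{2r}.
\]
\end{lemma}

With $c=\eta/8$ and $r=4\eta^{-3}$, the lemma gives $B_0\ge b$ for some $b>0$ depending only on $\lambda$ and $\eta$. Proposition~\ref{prop:order}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
The set $\mathcal A$ of types with $\PP(I_i\le r)\ge c$ has total weight at least $cN$. For $i\in\mathcal A$ and $j\in S_i$ let $\pi_{ij}=\PP(X_j=1\mid I_i\le r)$, so that $\sum_{j\in S_i}\pi_{ij}\le r$. Call $j$ \emph{heavy} for $i$ if $\pi_{ij}>1/2$. Each type has at most $2r$ heavy servers.

Flow balance at server $j$ reads
\[
\PP(X_j=0)=\sum_{i:\,i\sim j}\lambda w_i\,\E[X_j/I_i],
\]
with $0/0=0$. If $j$ is heavy for $i$, then $\E[X_j/I_i]\ge c/(2r)$. Let $\tau=\lambda c^2/(4r)$, and sum the balance equation over the servers with $\PP(X_j=0)<\tau$. This shows that the types in $\mathcal A$ for which one of these servers is heavy have total weight at most $2r\tau N/(\lambda c)=cN/2$. The remaining types in $\mathcal A$ have weight at least $cN/2$. Fix one of them, say $i$. Each of its heavy servers is busy with probability at least $\tau$.

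Give each non-heavy $j\in S_i$ the mass $\pi_{ij}$. Starting from singletons, merge two groups of mass at most $1/4$ for as long as this is possible. In the end every group has mass at most $1/2$, and all but at most one have mass above $1/4$. So there are at most $4r+1$ groups. By the union bound, all servers in a given group are busy with conditional probability at least $1/2$ given $I_i\le r$, and hence with probability at least $c/2$.

Apply Proposition~\ref{prop:order}(ii) to these groups and the heavy singletons. It gives $\PP(I_i=0)\ge(c/2)^{4r+1}\tau^{2r}$. Summing over the remaining types proves the lemma.
\end{proof}

To pass from waiting probabilities to waiting times, we need some standard balance relations for JSQ.

\begin{lemma}\label{lem:jsq}
In the graph model with $\lambda<1$, the queue length process under JSQ is positive recurrent. Its stationary waiting probability $\omega=\lim_{t\to\infty}\omega^{\rm JSQ}(t)$ and stationary mean waiting time $\overline W$ satisfy $\omega\le\overline W\le\omega/(1-\lambda)$. Moreover,
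\begin{equation}\label{eq:LQ}
\E L^{\rm JSQ}(t)\le\E Q_2(t)+2\int_0^t\E Q_2(v)\,dv .
\end{equation}
\end{lemma}

\begin{proof}
Put $Q_0=N$. Let $L_k(t)$ count the tasks that have joined a server holding at least $k$ tasks, so that $L_1=L^{\rm JSQ}$. The sum $\sum_{l>k}Q_l$ increases at exactly these arrivals, and decreases at rate $Q_{k+1}$. A task is counted in $L_k$ only if the vertex at which it arrives holds at least $k$ tasks. Therefore
\begin{equation}\label{eq:bars}
\E\sum_{l>k}Q_l(t)+\int_0^t\E Q_{k+1}(v)\,dv=\E L_k(t)\le\lambda\int_0^t\E Q_k(v)\,dv .
\end{equation}
The cases $k=1,2$ give \eqref{eq:LQ}. By induction, the time average of $\E Q_k$ is at most $\lambda^kN$. So the time average of the expected number of tasks is bounded, and the irreducible chain is positive recurrent.

Let $q_k$ be the stationary mean of $Q_k/N$. Then \eqref{eq:bars} gives $q_2\le\lambda\omega$ and $q_{k+1}\le\lambda q_k$. By Little's law, $\overline W=\lambda^{-1}\sum_{k\ge2}q_k\le\omega/(1-\lambda)$. Finally, a task that waits does so for at least a residual service time, so $\overline W\ge\omega$.
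\end{proof}

In regular systems the accounting of overflow events can be done without loss. We use the solution of the Poisson equation for a single truncated pool as a potential.

\begin{proof}[Proof of Theorem~\ref{th:erlang}]
Put $a=\rho D$ and $h(k)=\sum_{n=0}^kk!/((k-n)!\,a^n)$, the reciprocal of the Erlang loss probability with $k$ servers. The function $h$ is increasing. With $h(-1)=0$, it satisfies
\begin{equation}\label{eq:h}
ah(k)-kh(k-1)=a\qquad(k\ge0).
\end{equation}
By \eqref{eq:h} and the usual relation between the two Erlang formulas,
\[
h(D)-h(D-1)=(1-\rho)h(D)+\rho=1/C(D,\rho).
\]

Let $k_i=D-I_i$ and $\Phi=\sum_i\lambda_i\sum_{k=0}^{k_i-1}h(k)$. Rings contribute $-\sum_i\lambda_ik_ih(k_i-1)$ to the drift of $\Phi$. An idle server $j$ receives new arrivals at rate $\sum_{i:\,i\sim j}\lambda_i/I_i$, and each raises $\Phi$ by $\sum_{i:\,i\sim j}\lambda_ih(k_i)$. Both $1/I_i$ and $h(k_i)$ are decreasing functions of $I_i$, so Chebyshev's sum inequality gives
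\[
\Big(\sum_{i:\,i\sim j}\frac{\lambda_i}{I_i}\Big)\Big(\sum_{i:\,i\sim j}\lambda_ih(k_i)\Big)\le a\sum_{i:\,i\sim j}\frac{\lambda_ih(k_i)}{I_i}.
\]
Summed over the idle servers, the right-hand side equals $a\sum_i\lambda_ih(k_i)\ind{I_i>0}$. By \eqref{eq:h}, the drift due to rings and arrivals is thus at most $a\sum_i\lambda_i(1-h(D)\ind{I_i=0})$.

The start of a held task raises $\Phi$ by at most $ah(D-1)$, and there are at most $L^\Pi(t)$ such starts by time $t$. Using $\Phi(0)=0$ and \eqref{eq:L},
\[
0\le\E\Phi(t)\le a\lambda Nt-a\big(h(D)-h(D-1)\big)\,\E L^\Pi(t).
\]
This proves $\omega^\Pi(t)\le C(D,\rho)$.

Next, the function $f(v)=(1+v)^De^{-av}$ satisfies $f'(v)\le(D-a)(1+v)^{D-1}e^{-av}$ for $v\ge0$. Hence
\[
\frac1{C(D,\rho)}=1+\frac{D-a}a\,h(D-1)=1+(D-a)\int_0^\infty(1+v)^{D-1}e^{-av}\,dv\ge f(1/\rho-1)=(\rho e^{1-\rho})^{-D}.
\]
The last assertion follows from Lemma~\ref{lem:jsq}, with $D=d+1$ and $\rho=\lambda$.
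\end{proof}

\section{Optimality on fluid scale}\label{sec:fluid}

We now specialize to the graph model. At load one the equations \eqref{eq:fp} become symmetric in types and servers, and this is what links them to matchings.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use the following estimate, whose proof is given afterwards.

\begin{lemma}\label{lem:match}
For every simple graph $G$ and every $z\ge1$,
\[
u(G)\log z\le z\,\eps(1)+3,\qquad\eps(1)\log z\le z^2u(G)+3 .
\]
\end{lemma}

Letting first $N\to\infty$ and then $z\to\infty$ shows that (a) is equivalent to $\eps_N(1)\to0$.

Suppose that (a) holds. Theorem~\ref{th:bounds}(i) with $\lambda'=1$ gives (d), and hence (e). Lemma~\ref{lem:jsq} then gives (b). For (c), note that $\sum_{k\ge2}Q_k(t)\le L^{\rm JSQ}(T)$ for $t\le T$, and that $\E L^{\rm JSQ}(T)=o(N)$ by (d). Tasks arrive at rate $\lambda N$ and depart at rate $Q_1$. Doob's inequality for the corresponding martingale gives
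\[
\sup_{t\le T}\Big|\frac{Q_1(t)}N-\int_0^t\Big(\lambda-\frac{Q_1(v)}N\Big)dv\Big|\to0\quad\text{in probability},
\]
and (c) follows from Gronwall's inequality.

Suppose that (a) fails. Then $\eps_N(1)\ge2\eta$ along a subsequence, for some $\eta\in(0,1/2)$. Take $\lambda=1-\eta$. By \eqref{eq:lip}, $\eps_N(\lambda)\ge\eta$ along that subsequence. Theorem~\ref{th:bounds}(ii) gives $\omega^\Pi(t)\ge b-1/(\lambda t)$ there, for all $\Pi$ and $t$, with $b>0$ independent of $N$. This contradicts (d) and (e), and also (b) by Lemma~\ref{lem:jsq}. For $T=2/(\lambda b)$ it gives $\E L^{\rm JSQ}(T)\ge N$. But (c), the bound $Q_2\le N$ and \eqref{eq:LQ} would give $\E L^{\rm JSQ}(T)=o(N)$. So (c) fails too.
\end{proof}

The proof of Lemma~\ref{lem:match} uses two classical theorems. Let $Z(z)=\sum_Mz^{N-2|M|}$, where the sum is over all matchings of $G$. Heilmann and Lieb \cite{HL} proved that all zeros of $Z$ lie on the imaginary axis. Egorychev \cite{Ego} and Falikman \cite{Fal} proved that every doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N\ge e^{-N}$. The device of combining the latter bound with matrix scaling is taken from \cite{LSW}.

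\begin{proof}[Proof of Lemma~\ref{lem:match}]
Let $A$ be the adjacency matrix of $G$ with ones added on the diagonal. For $x\in(0,\infty)^N$ define
\[
F(x,z)=\tfrac12x^{\mathsf T}Ax+z\sum_vx_v-\sum_v\log x_v,\qquad\Psi(z)=\min_xF(x,z).
\]
The function $F$ is jointly convex in $(\log x,\log z)$, and it is strictly convex and coercive in $\log x$. Its unique minimizer $x(z)$ satisfies
\begin{equation}\label{eq:x}
x_v\big(z+(Ax)_v\big)=1\qquad\text{for all }v .
\end{equation}
As $A$ is symmetric, $p=x(1)$ solves \eqref{eq:fp} with $\lambda=1$. Therefore
\begin{equation}\label{eq:epsx}
N\eps(1)=\sum_vx_v(1).
\end{equation}

\emph{Growth of $\Psi$ and $\log Z$.} The tangent plane of $F$ at $(x(1),1)$, in logarithmic coordinates, bounds $\Psi(z)$ from below. The choice $x=x(1)$ bounds it from above. This gives
\begin{equation}\label{eq:g1}
N\eps(1)\log z\le\Psi(z)-\Psi(1)\le N\eps(1)(z-1).
\end{equation}
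The ratio $Z(z)/Z(1)$ is the generating function of the number of uncovered vertices, whose mean is $Nu(G)$. By the Heilmann--Lieb theorem, $Z(z)=z^n\prod_k(z^2+a_k)$ with $n\ge0$ and $a_k>0$, so $\log Z$ is concave in $z^2$. Jensen's inequality and this concavity give
\begin{equation}\label{eq:g2}
Nu(G)\log z\le\log Z(z)-\log Z(1)\le Nu(G)(z^2-1)/2 .
\end{equation}
Both inequalities of the lemma follow from \eqref{eq:g1} and \eqref{eq:g2} once we show that
\begin{equation}\label{eq:sandwich}
\Psi(z)-3N\le\log Z(z)\le\Psi(z)\qquad(z\ge1).
\end{equation}

\emph{Upper bound in \eqref{eq:sandwich}.} Take $x=x(z)$. By \eqref{eq:x}, $zx_v\le1$ for all $v$. Hence
\[
Z(z)\prod_vx_v=\sum_M\prod_{vv'\in M}x_vx_{v'}\prod_{v\text{ uncovered}}zx_v\le\prod_{vv'\in E(G)}(1+x_vx_{v'})\le e^{x^{\mathsf T}Ax/2},
\]
and so $\log Z(z)\le F(x,z)=\Psi(z)$.

\emph{Lower bound in \eqref{eq:sandwich}.} Put $A_z=A+z^2\,\mathrm{Id}$, and let $y\in(0,\infty)^N$ minimize $\frac12y^{\mathsf T}A_zy-\sum_v\log y_v$. The first-order conditions say that the symmetric matrix $\mathrm{diag}(y)A_z\,\mathrm{diag}(y)$ is doubly stochastic. In particular $y^{\mathsf T}A_zy=N$. Since $zy_v\le(1+z^2y_v^2)/2$, we have $\Psi(z)\le F(y,z)\le N-\sum_v\log y_v$. The permanent bound now yields
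\begin{equation}\label{eq:per}
\per A_z\ge e^{-N}\prod_vy_v^{-2}\ge e^{2\Psi(z)-3N}.
\end{equation}

On the other hand,
\[
\per A_z=\sum_\sigma(1+z^2)^{\mathrm{fix}(\sigma)}\le2^N\sum_\sigma z^{2\,\mathrm{fix}(\sigma)},
\]
where $\sigma$ ranges over the permutations with $\sigma(v)\in S_v$ for all $v$, and $\mathrm{fix}(\sigma)$ is the number of fixed points. On each non-trivial cycle of $\sigma$, color the arcs $v\to\sigma(v)$ alternately $1$ and $2$, except that the last arc of an odd cycle gets color $3$. The arcs of colors $1$ and $2$ form matchings $M_1$ and $M_2$ of $G$. Give each vertex the color of its outgoing arc, and give fixed points color $0$.

The two matchings and the vertex colors determine $\sigma$. Indeed, a vertex of color $1$ or $2$ is mapped to its partner in $M_1$ or $M_2$. A vertex of color $3$ is the end of a maximal directed path formed by these arcs, and is mapped to the start of that path. Fixed points are uncovered in both matchings, $z\ge1$, and there are at most $4^N$ colorings. Consequently $\per A_z\le8^NZ(z)^2$. Together with \eqref{eq:per} and $(3+\log8)/2<3$, this proves \eqref{eq:sandwich}.
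\end{proof}

The criterion is easy to apply, as the following consequences show.

\begin{corollary}\label{cor}
Call a graph sequence optimal if it satisfies the statements of Theorem~\ref{th:main}.
\begin{enumerate}
\item[(i)] If $\sum_v|\deg(v)-d_N|=o(Nd_N)$ for some $d_N\to\infty$, then $G_N$ is optimal.
\item[(ii)] If the independence number of $G_N$ is $o(N)$, then $G_N$ is optimal.
\item[(iii)] There is an optimal sequence that ceases to be optimal when edges are added.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Write $d=d_N$. Fix $\lambda<1$, and choose $\theta\in(0,1)$ such that $c=1-\lambda(1+\theta)/(1-\theta)>0$. Call a server $j$ good if $|S_j|\le(1+\theta)d$. Call a type good if it is compatible with at least $(1-\theta)d$ good servers. The servers that are not good have total degree $o(Nd)$, so all but $o(N)$ types are good.

Set the rates of the other types to zero and take $s=1$. Let $p_j=c$ for good servers and $p_j=0$ otherwise. Then $P_i\ge c(1-\theta)d$ for good types and $K_j\le(1-c)/c$ for good servers, so $p$ is a subsolution. By Lemma~\ref{lem:fp}, $\ell_1\le N/(c(1-\theta)d)=o(N)$, and restoring the rates adds only $o(N)$. Thus $\eps_N(\lambda)\to0$ for every $\lambda<1$, and $\eps_N(1)\to0$ by \eqref{eq:lip}.

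(ii) Let $x=x(1)$. If $\eps_N(1)\ge2\eta$, then by \eqref{eq:epsx} at least $\eta N$ vertices have $x_v\ge\eta$. Since $x^{\mathsf T}Ax\le N$ by \eqref{eq:x}, they span at most $N/(2\eta^2)$ edges. By Tur\'an's theorem they contain an independent set of size at least $\eta N/(1+\eta^{-3})$. This is impossible for large $N$.

(iii) For even $N$, take a $d$-regular bipartite graph with sides $V_1,V_2$ and $d=\lfloor\log N\rfloor$. It is optimal by (i). Add all edges inside $V_1$. In the new graph let $x=x(1)$ and $m=\sum_{v\in V_1}x_v$. By \eqref{eq:x}, $x_vm\le1$ on $V_1$, so $m\le\sqrt N$. For $v\in V_2$ we have $1/x_v\le2+\sum_{v'\in S_v\cap V_1}x_{v'}$. The average of the right-hand side over $V_2$ is $2+2dm/N\to2$. By convexity and \eqref{eq:epsx}, $\liminf\eps_N(1)\ge1/4$.
\end{proof}

Part (i) covers rings and tori with growing range. Since the degrees in a random geometric graph on a torus are binomial, it also covers those graphs, in probability, for any diverging mean degree. For exactly regular graphs, condition (a) also follows from the theorem of Kahn and Kim \cite{KK} that $u(G)\sim d^{-1/2}$ as $d\to\infty$. Part (ii) includes all graphs that satisfy the sufficient condition of \cite{MBL}, because one half of an independent set dominates no vertex of the other half.

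\section{Conclusion}\label{sec:conclusion}

Whether JSQ eliminates waiting on a large graph is decided by a single combinatorial quantity, the fraction of vertices missed by a random matching. The answer is the same for every idle-first scheme, so queue length information beyond the identity of the idle servers cannot make an unsuitable topology optimal. For general compatibility constraints, the fixed point \eqref{eq:fp} determines the critical load.

Our results leave open the behavior exactly at the critical load, and they do not characterize optimality on diffusion scale. The couplings also rely on exponential service times, and it would be interesting to know whether the matching criterion is insensitive to the service time distribution.

\end{document}
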